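\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\large\textbf{A SHORT PROOF OF THE EIGENVALUE ASYMPTOTICS IN A CYLINDER
WITH FREQUENTLY ALTERNATING BOUNDARY CONDITIONS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Laplacian in a cylinder whose lateral surface carries many
narrow Dirichlet strips separated by Neumann strips. The period is of order
$\e$, and the Dirichlet strips have variable width of order $\e\eta$. For
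$\e\ln\eta\to0$, Borisov found two-term asymptotics of all eigenvalues with
the remainder $O(\e^{3/2}(|\ln\eta|^{3/2}+1))$. We give a short
self-contained proof based on one explicit test function and the minimax
principle. It improves the remainder to $O(\e^2(|\ln\eta|+1)^2)$ and
replaces the $C^{2+d}$ bound on the width by an $H^1$ bound.
\end{abstract}

\section*{Introduction}

This paper concerns the spectrum of the Laplacian in a cylinder when the
Dirichlet and Neumann conditions alternate on narrow strips encircling the
lateral surface. Homogenization in this geometry was studied by Lobo and
P\'erez \cite{LP}: unless the Dirichlet strips are exponentially thin, the
limiting condition is the Dirichlet one. Eigenvalue asymptotics for the
two-dimensional analogue were obtained by Gadyl'shin \cite{G}. Borisov
treated cylinders with a limiting Neumann or Robin condition in \cite{B1}
and estimated the rate of convergence for nonperiodic strips in \cite{B2}.
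For resolvent estimates in planar waveguides, including estimates with a
boundary corrector, see \cite{BC,BBC}.

For a cylinder of arbitrary cross-section with a limiting Dirichlet
condition, the two-term asymptotics of the eigenvalues is the main theorem
of Borisov's paper \cite[Theorem~1.2]{B}. The proof there starts from a
convergence theorem and a uniform expansion of the resolvent near its poles.
It then constructs an approximate eigenfunction whose discrepancy in $L_2$
is as small as the required remainder. This takes an outer corrector
controlled by Schauder estimates, three boundary layer terms, a series of
identities for their norms, and the solution of one more mixed boundary
value problem.

We prove the theorem keeping only the leading boundary layer. The shift of an
eigenvalue is given, up to a quadratic error, by an energy, and an error in a
test function enters this energy quadratically. So a test function with an
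error of order $\e(|\ln\eta|+1)$ is enough. At this accuracy the boundary
layer can be estimated by its maximum, and no further terms are needed. The
convergence of the spectrum follows from the same estimate, and simple and
multiple eigenvalues are treated together. The argument also gives a smaller
remainder under a weaker hypothesis. The separate theorems of \cite{B} on
eigenfunctions and on double eigenvalues in a circular cylinder are not
considered here.

Several ingredients are known. Our boundary layer differs by a constant from
the function $X$ of \cite{G,B}; in fluid mechanics it goes back to Philip
\cite{P}. Eigenvalue shifts were expressed through an energy of torsion type
by Abatangelo and Ognibene \cite{AO}, by Ognibene \cite{O} for the Robin
problem with a large parameter, and in an abstract setting in \cite{BORS}.
The paper \cite{O} is the closest to ours in method. The block comparison in
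Section~4 is a form of the quadratic residual bound of matrix analysis, see
\cite{LL}. What we add is the estimate of the energy in Lemma~\ref{lm:main}
and the observation that nothing more is required. No result of these papers
is used in the proofs.

\section{Statement of the problem and the main results}

Let $\om\subset\mathbb{R}^2$ be a bounded simply connected domain with
$C^\infty$ boundary, and let $s$ be the arc length on $\p\om$. We write
$x=(x',x_3)$ for the points of the cylinder $\Om=\om\times(0,H)$. Its lateral
surface is denoted by $\Sigma$, its upper and lower bases by $\om_1$ and
$\om_2$, and the outward normal by $\nu$. Given $N\in\mathbb{N}$ and a
function $a\in C^1(\p\om)$ with $0<a<\pi/2$, we put $\e=H/(\pi N)$ and
\begin{equation*}
\gamma_\e=\bigcup_{j=0}^{N-1}
\big\{x\in\Sigma:\ |x_3-\e\pi(j+1/2)|<\e a(s)\big\},\qquad
\Gamma_\e=\Sigma\setminus\overline{\gamma}_\e.
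\end{equation*}
The function $a$ may depend on $\e$. The perturbed problem is
\begin{equation}\label{pert}
-\Delta\psi=\la\psi\ \text{ in }\Om,\qquad
\psi=0\ \text{ on }\om_1\cup\gamma_\e,\qquad
\p_\nu\psi=0\ \text{ on }\om_2\cup\Gamma_\e,
\end{equation}
understood in the weak sense. Its eigenvalues, repeated according to
multiplicity, are $\la_\e^1\le\la_\e^2\le\dots$

In the limiting problem the Dirichlet condition holds on $\om_1\cup\Sigma$
and the Neumann condition on $\om_2$. Separating the variables, we get its
eigenvalues $\la_0^1\le\la_0^2\le\dots$ and an orthonormal basis of
$L_2(\Om)$ consisting of eigenfunctions:
\begin{equation*}
\la_0^k=\varkappa_k+M_k^2,\qquad
\psi_0^k(x)=\sqrt{2/H}\,\phi_0^k(x')\cos M_kx_3\in C^\infty(\overline{\Om}).
\end{equation*}
Here $M_k\in\{\pi(m+1/2)/H:\ m=0,1,\dots\}$, and $\phi_0^k$ is a normalized
Dirichlet eigenfunction of $-\Delta$ in $\om$ with eigenvalue $\varkappa_k$.
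As in \cite{B}, the orthonormal basis in each eigenspace of this planar
problem is chosen to diagonalize the quadratic form
$\int_{\p\om}(\p_\nu\phi)^2\ln\sin a\dd s$. We set
\begin{equation}\label{l1}
\la_1^k=\int_{\p\om}(\p_\nu\phi_0^k)^2\ln\sin a\dd s.
\end{equation}
Within a group of equal $\la_0^k$, the numbering is such that $\la_1^k$ is
nondecreasing. This convention, implicit in \cite{B}, matches the ordering of
the $\la_\e^k$.

We now state the results.

\begin{theorem}\label{th1}
Let $a=\eta\mathsf{g}_\e$, where $0<\eta=\eta(\e)<\pi/2$ and
$0<c\le\mathsf{g}_\e\le1$ with $c$ independent of $\e$. Assume that
$\e\ln\eta\to0$ as $\e\to0$ and that $\|\mathsf{g}_\e'\|_{L_2(\p\om)}$ is
bounded. Then for every $k$
\begin{equation}\label{asym}
\la_\e^k=\la_0^k+\e\la_1^k+O\big(\e^2(|\ln\eta|+1)^2\big),\qquad\e\to0.
\end{equation}
\end{theorem}

Theorem~1.2 of \cite{B} is the same formula with the remainder
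$O(\e^{3/2}(|\ln\eta|^{3/2}+1))$, under the stronger assumption that
$\mathsf{g}_\e$ is smooth and bounded in $C^{2+d}(\p\om)$ for some $d>0$.
Since $\e(|\ln\eta|+1)\to0$, it is contained in Theorem~\ref{th1}.

We deduce Theorem~\ref{th1} from an estimate whose error depends on the
strips through a single parameter,
\begin{equation}\label{delta}
\delta=\e\Big(1+\max_{\p\om}|\ln a|+\|a'/a\|_{L_2(\p\om)}\Big).
\end{equation}

\begin{theorem}\label{th2}
For every $k$ there are positive constants $C_k$, $\delta_k$, depending only
on $k$, $\om$ and $H$, such that
\begin{equation*}
|\la_\e^k-\la_0^k-\e\la_1^k|\le C_k\delta^2
\qquad\text{whenever }\delta\le\delta_k.
\end{equation*}
\end{theorem}

Below, $(\cdot,\cdot)$ and $\|\cdot\|$ are the scalar product and the norm of
the real space $L_2(\Om)$; the operator norm is also written $\|\cdot\|$. The
constants $C$, and those in $O(\cdot)$, depend only on $\om$, $H$ and the
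limiting eigenvalue under consideration.

\section{The boundary layer}

In this section we define the boundary layer and establish the three
properties of it that we need.

Let $\tau$ be the distance from $x'$ to $\p\om$, let $\mathsf{k}(s)$ be the
curvature of $\p\om$, and put $J=1-\tau\mathsf{k}(s)$. Fix $\tau_0>0$ so
small that $(s,\tau)$ are smooth coordinates and $J\ge1/2$ for
$0\le\tau\le\tau_0$. In the collar $U=\{x\in\Om:\tau<\tau_0\}$ we use the
variables $s$ and $y=(x_3,\tau)\in\Pi=(0,H)\times(0,\tau_0)$. The symbol
$\iint$ means integration over $\p\om\times\Pi$ with respect to
$\mathrm{d}s\dd y$. If $u,v\in H^1(\Om)$ and $u$ vanishes outside $U$, then
\begin{equation}\label{coord}
(\nabla u,\nabla v)=
\iint\big(J\,\nabla_yu\cdot\nabla_yv+J^{-1}\p_su\,\p_sv\big).
\end{equation}

Let $G(\zeta)=\ln|\zeta+\sqrt{\zeta^2-1}|$, where $\sqrt{\zeta^2-1}\sim\zeta$
at infinity. This function is continuous in $\mathbb{C}$, vanishes on
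$[-1,1]$, and is harmonic elsewhere. It satisfies
\begin{equation}\label{G}
\begin{gathered}
G(-\zeta)=G(\overline{\zeta})=G(\zeta),\qquad
|\nabla G(\zeta)|^2=|\zeta^2-1|^{-1},\\
G(\zeta)=\ln|2\zeta|+o(1)\quad\text{as }\zeta\to\infty.
\end{gathered}
\end{equation}
For $\im z\ge0$ and $x\in\overline{U}$ we define
\begin{equation*}
\Phi(z,a)=G\Big(\frac{\sin z}{\sin a}\Big)-\im z,\qquad
Z(x)=\e\,\Phi\Big(\frac{x_3+\ii\tau}{\e}-\frac{\pi}{2},\,a(s)\Big).
\end{equation*}
The points of $\gamma_\e$ correspond to real $z$ with $|\sin z|<\sin a$.
Hence $Z=0$ on $\gamma_\e$.

\begin{lemma}\label{lm:Z}
The function $Z$ has the following properties.
\begin{enumerate}
\item[\textup{(1)}] $0\le Z\le C\delta$. For $\tau=0$ and each $s$, the mean
value of $Z$ over every period $\e\pi j<x_3<\e\pi(j+1)$ equals
$-\e\ln\sin a(s)$.
\item[\textup{(2)}] $Z\in H^1(U)$ and $\|\p_sZ\|_{L_2(U)}\le C\delta$.
\item[\textup{(3)}] If $u\in H^1(U)$ vanishes on $\gamma_\e$ and near
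$\tau=\tau_0$, then
\begin{equation*}
\iint\nabla_yZ\cdot\nabla_yu=\int_\Sigma u\dd S.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\im z>0$ we have $\sin z\notin[-1,1]$, so $\Phi$ is harmonic there.
By \eqref{G}, it is $\pi$-periodic and tends to $-\ln\sin a$ as
$\im z\to+\infty$. As a function of $\mathrm{e}^{2\ii z}$, it is therefore
harmonic in the unit disc, continuous up to the boundary, and equal to
$-\ln\sin a$ at the centre. For real $z$ we have
$0\le\Phi\le\ln(2/\sin a)\le\ln(\pi/a)$. The two assertions now follow from
the maximum principle and the mean value theorem.

(2) Put $\zeta=\sin z/\sin a$ and $K=1+|\cot(z-a)|+|\cot(z+a)|$. Then
$\p_a\zeta=-\zeta\cot a$ and
\begin{equation}\label{cot}
\frac{1}{\zeta^2-1}=\frac{\sin^2a}{\sin(z-a)\sin(z+a)}
=\frac{\tan a}{2}\big(\cot(z-a)-\cot(z+a)\big).
\end{equation}
Since $a\cot a\le1$ and $a<2$, formulas \eqref{G} and \eqref{cot} give
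\begin{equation*}
|a\,\p_a\Phi|^2\le a^2\cot^2a\,\Big(1+\frac{1}{|\zeta^2-1|}\Big)\le K.
\end{equation*}
The cotangent is periodic, has simple poles, and is bounded away from them.
So the integral of $K$ over any unit square of the $z$-plane is bounded by an
absolute constant. The image of $\Pi$ in this plane is covered by
$C\e^{-2}$ such squares, whence $\int_\Pi K\dd y\le C$. Thus
\begin{equation*}
\iint(\p_sZ)^2\le\e^2\iint(a'/a)^2K\le C\delta^2.
\end{equation*}
The same formulas show that, for fixed $\e$ and $a(\cdot)$, the ratio
$|\nabla_yZ|^2/K$ is bounded in $U$. As $Z\in C^1(U)$, we get $Z\in H^1(U)$.

(3) Fix $s$. The function $Z$ is harmonic in $\Pi$. By \eqref{G}, the
function $G(\sin z/\sin a)$ is even with respect to the real axis and to the
lines $\re z\in\pi/2+\pi\mathbb{Z}$. Hence $\p_\tau Z=-1$ on $\Gamma_\e$, and
$\p_{x_3}Z=0$ for $x_3=0$ and $x_3=H$. Moreover, $Z$ is smooth up to $\p\Pi$
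except at the ends of the Dirichlet intervals, where by \eqref{cot} its
gradient grows at most as the inverse square root of the distance. Removing
small half-discs around these points and letting their radii tend to zero, we
obtain from Green's formula
\begin{equation*}
\int_\Pi\nabla_yZ\cdot\nabla_yu\dd y=-\int_0^H(u\,\p_\tau Z)|_{\tau=0}\dd x_3
\end{equation*}
for all smooth $u$ vanishing near $\tau=\tau_0$. By density, smoothness can
be replaced by $u\in H^1(\Pi)$, because
$\p_\tau Z|_{\tau=0}\in L_{3/2}(0,H)$ and the trace operator
$H^1(\Pi)\to L_3(0,H)$ is bounded. For $u$ as in the lemma, this applies for
almost every $s$, and the right-hand side equals
$\int_0^Hu|_{\tau=0}\dd x_3$. It remains to integrate in $s$.
\end{proof}

\section{Asymptotics and convergence of the inverse operators}

In this section we compare the inverses of the perturbed and the limiting
operators, first on a limiting eigenspace and then in norm.

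Let $V_\e$ consist of the functions in $H^1(\Om)$ that vanish on
$\om_1\cup\gamma_\e$, and $V_0\subset V_\e$ of those that vanish on
$\om_1\cup\Sigma$. The condition on $\om_1$ alone gives
\begin{equation}\label{poin}
\|v\|_{H^1(\Om)}+\|v\|_{L_2(\p\Om)}\le C\|\nabla v\|,\qquad v\in V_\e.
\end{equation}
For $f\in L_2(\Om)$ define $R_\e f\in V_\e$ by
$(\nabla R_\e f,\nabla v)=(f,v)$ for all $v\in V_\e$, and define
$R_0f\in V_0$ in the same way. By \eqref{poin}, these operators are uniformly
bounded from $L_2(\Om)$ to $H^1(\Om)$. In $L_2(\Om)$ they are compact and
self-adjoint, with the eigenvalues $1/\la_\e^k$ and $1/\la_0^k$. We put
\begin{equation*}
D=R_\e-R_0,\qquad b[\psi]=\int_\Sigma(\p_\nu\psi)^2\ln\sin a\dd S.
\end{equation*}

\begin{lemma}\label{lm:main}
Let $\psi$ be a limiting eigenfunction with eigenvalue $\la$ and
$\|\psi\|=1$. Then
\begin{equation*}
\|D\psi\|\le C\delta,\qquad \la^2(D\psi,\psi)=-\e\,b[\psi]+O(\delta^2).
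\end{equation*}
\end{lemma}

\begin{proof}
Fix a smooth function $\chi(\tau)$ with $\chi(0)=1$ and $\chi=0$ for
$\tau\ge\tau_0/2$. Set
\begin{equation*}
w=\la D\psi=\la R_\e\psi-\psi,\qquad h=\chi\,\p_\tau\psi,\qquad W=hZ,
\end{equation*}
where $h$ and $W$ are extended by zero outside $U$. The eigenspace is
finite-dimensional, so $\|h\|_{C^2(\overline{\Om})}\le C$. Since $h=0$ on
$\om_1$ and $Z=0$ on $\gamma_\e$, Lemma~\ref{lm:Z} shows that $W\in V_\e$ and
\begin{equation}\label{W}
\|W\|+\|\p_sW\|_{L_2(U)}\le C\delta.
\end{equation}
By Green's formula for $\psi$, the function $w\in V_\e$ satisfies
\begin{equation}\label{w}
(\nabla w,\nabla v)=\la(\psi,v)-(\nabla\psi,\nabla v)=\int_\Sigma hv\dd S,
\qquad v\in V_\e.
\end{equation}

We compare $w$ with $W$ by means of the functional
$\rho(v)=(\nabla(w-W),\nabla v)$ on $V_\e$. Write $\int_\Sigma hv\dd S$ by
Lemma~\ref{lm:Z}(3) with $u=Jhv$, and $(\nabla W,\nabla v)$ by \eqref{coord}.
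The terms $Jh\,\nabla_yZ\cdot\nabla_yv$ cancel, and we are left with
\begin{equation}\label{rho}
\rho(v)=\iint\Big(v\,\nabla_y(Jh)\cdot\nabla_yZ
-JZ\,\nabla_yh\cdot\nabla_yv-J^{-1}\p_sW\,\p_sv\Big).
\end{equation}
In the first term we integrate by parts in $y$ to remove the derivative from
$Z$. This bounds the term by
$C\max Z\cdot(\|v\|_{H^1(\Om)}+\|v\|_{L_2(\p\Om)})$. The other two terms are
estimated by the Cauchy--Schwarz inequality. From $0\le Z\le C\delta$,
\eqref{poin} and \eqref{W} we get $|\rho(v)|\le C\delta\|\nabla v\|$. The
choice $v=w-W$ yields
\begin{equation}\label{err}
\|\nabla(w-W)\|\le C\delta.
\end{equation}
Hence $\|w\|\le\|W\|+C\|\nabla(w-W)\|\le C\delta$, which is the first
assertion.

Taking $v=\psi$ in \eqref{w}, we see that $(\nabla w,\nabla\psi)=0$. As
$\la R_\e\psi=\psi+w$, it follows that
\begin{equation*}
\la^2(D\psi,\psi)=\la(\psi,w)=(\nabla(\psi+w),\nabla w)=\|\nabla w\|^2.
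\end{equation*}
Expanding this square and using \eqref{w} with $v=W$, we find
\begin{equation}\label{energy}
\la^2(D\psi,\psi)=\int_\Sigma h^2Z\dd S+\rho(W)+\|\nabla(w-W)\|^2.
\end{equation}
The last term is $O(\delta^2)$ by \eqref{err}. To evaluate the second one,
put $v=hZ$ in \eqref{rho}. The terms $JhZ\,\nabla_yh\cdot\nabla_yZ$ cancel,
and
\begin{equation*}
\rho(W)=-\iint\Big(\tfrac12\mathsf{k}h^2\,\p_\tau(Z^2)
+JZ^2|\nabla_yh|^2+J^{-1}(\p_sW)^2\Big).
\end{equation*}
After an integration by parts in $\tau$ in the first summand, the bounds
$Z^2\le C\delta^2$ and \eqref{W} give $\rho(W)=O(\delta^2)$. Finally, by
Lemma~\ref{lm:Z}(1), the function $Z+\e\ln\sin a$ on $\Sigma$ is $O(\delta)$
and has zero mean over each period in $x_3$. On such a period $h^2$ differs
from a constant by $O(\e)$. Since $h^2=(\p_\nu\psi)^2$ on $\Sigma$,
\begin{equation*}
\int_\Sigma h^2Z\dd S=-\e\,b[\psi]+O(\e\delta).
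\end{equation*}
As $\e\le\delta$, the second assertion follows from \eqref{energy}.
\end{proof}

\begin{lemma}\label{lm:conv}
$\|D\|\to0$ as $\delta\to0$, uniformly in $N$ and $a$.
\end{lemma}

\begin{proof}
Take any sequence of pairs $(N,a)$ with $\delta\to0$. Let $D_n$ be the
corresponding operators, and choose unit vectors $f_n$ with
$\|D_nf_n\|\ge\|D_n\|/2$. The sequence $D_nf_n$ is bounded in $H^1(\Om)$,
hence precompact in $L_2(\Om)$. By Lemma~\ref{lm:main},
$(D_nf_n,\psi)=(f_n,D_n\psi)\to0$ for each fixed limiting eigenfunction
$\psi$. These eigenfunctions are complete in $L_2(\Om)$, so $D_nf_n\to0$.
\end{proof}

\section{Proof of Theorems~\ref{th1},~\ref{th2}}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\la=\la_0^q=\dots=\la_0^{q+p-1}$ be a limiting eigenvalue of
multiplicity $p\ge1$. Denote its eigenspace by $E$, the orthogonal projector
onto $E$ by $P$, and put $Q=I-P$. Let $3t>0$ be the distance from $\la^{-1}$
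to the rest of the spectrum of $R_0$.

Let $B$ be the symmetric operator in $E$ with the quadratic form $b$. It is
diagonal in the basis $\psi_0^q,\dots,\psi_0^{q+p-1}$. Indeed, an entry with
$M_i\ne M_j$ vanishes because the cosines are orthogonal on $(0,H)$. If
$M_i=M_j$ and $i\ne j$, then $\varkappa_i=\varkappa_j$, and the entry
vanishes by the choice of the $\phi_0^k$. By \eqref{l1}, the eigenvalues of
$B$ are $\la_1^q\le\dots\le\la_1^{q+p-1}$, and $\e|\la_1^k|\le C\delta$.

Since $R_0$ commutes with $P$, for $f\in L_2(\Om)$ we have
\begin{equation*}
(R_\e f,f)=\la^{-1}\|Pf\|^2+(DPf,Pf)+2(DPf,Qf)+(R_\e Qf,Qf).
\end{equation*}
Lemma~\ref{lm:main} gives
\begin{gather*}
\big|(DPf,Pf)+\e\la^{-2}(BPf,Pf)\big|\le C\delta^2\|Pf\|^2,\\
2|(DPf,Qf)|\le t^{-1}\|DPf\|^2+t\|Qf\|^2\le C\delta^2\|Pf\|^2+t\|Qf\|^2.
\end{gather*}
Therefore $A_-\le R_\e\le A_+$, where $A_\pm$ are the block diagonal
operators
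\begin{equation*}
A_\pm=\big(\la^{-1}-\e\la^{-2}B\pm C\delta^2\big)\oplus
\big(QR_\e Q\pm t\big)\qquad\text{in }E\oplus E^\perp.
\end{equation*}

Let $\delta$ be so small that $\|D\|\le t$, which is possible by
Lemma~\ref{lm:conv}, and that the eigenvalues of the first block lie in the
interval $(\la^{-1}-t,\la^{-1}+t)$. The second block differs from
$R_0|_{E^\perp}$ by at most $2t$ in norm. By the minimax principle, it has no
spectrum in this interval and exactly $q-1$ eigenvalues above it. So, counted
in descending order, the eigenvalues of $A_\pm$ with the numbers
$q,\dots,q+p-1$ are those of the first block. The minimax principle applied
to $A_-\le R_\e\le A_+$ now yields
\begin{equation*}
\frac{1}{\la_\e^k}=\frac{1}{\la}-\frac{\e\la_1^k}{\la^2}+O(\delta^2),
\qquad k=q,\dots,q+p-1.
\end{equation*}
Since $\e\la_1^k=O(\delta)$, passing to reciprocals gives
$\la_\e^k=\la+\e\la_1^k+O(\delta^2)$ for small $\delta$.
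\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
For $a=\eta\mathsf{g}_\e$ we have $|\ln a|\le|\ln\eta|+|\ln c|$ and
$|a'/a|\le|\mathsf{g}_\e'|/c$. By \eqref{delta}, $\delta$ is then at most a
fixed multiple of $\e(|\ln\eta|+1)$, which tends to zero. Hence \eqref{asym}
follows from Theorem~\ref{th2}.
\end{proof}

\end{document}
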